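\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\rec}{rec}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Nq}{\mathbf{N}\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\rb}{\overline{\rho}}

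\begin{document}

\title[A short proof of the \c{S}eng\"un--Siksek criterion]{A short proof of the \c{S}eng\"un--Siksek criterion for the asymptotic Fermat's Last Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{S}eng\"un and Siksek showed that two standard conjectures from the Langlands programme imply the asymptotic Fermat's Last Theorem over every number field that satisfies a certain $S$-unit criterion. We give a simpler proof of their theorem. We treat infinitely many exponents together, and the pigeonhole principle then produces an eigenform whose eigenvalues are already integers satisfying the required congruences modulo $4$. The proof uses no lifting lemma for mod $p$ eigenforms and no surjectivity theorem for Galois representations.
\end{abstract}

\maketitle

\section{Introduction}

Wiles' proof of Fermat's Last Theorem was carried over to $\Q(\sqrt2)$ by Jarvis and Meekin \cite{JM}. For a general totally real field, Freitas and Siksek \cite{FS} found a condition on an $S$-unit equation that rules out non-trivial solutions with large prime exponent. \c{S}eng\"un and Siksek \cite{SS} extended this criterion, conditionally, to all number fields. The later treatments known to us, from Kara and Ozman \cite{KO} to the recent work of Sahoo \cite{Sahoo}, go through the same sequence of steps as \cite{SS}; see \cite{OS} for a survey. Our aim is to show that several of these steps can be removed.

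Let $K$ be a number field. We assume the same two conjectures as \cite{SS}. The forms in which we use them are stated in later sections.
\begin{itemize}
\item Conjecture~\ref{conj:Serre} is the weight $2$ case of Serre's modularity conjecture over $K$.
\item Conjecture~\ref{conj:ES} attaches an elliptic curve, or a fake elliptic curve, to a cuspidal eigenform of weight $2$ with integer eigenvalues.
\end{itemize}
Denote by $S$ the set of primes of $K$ dividing $2$, by $T$ the set of primes with residue field $\F_2$, and by $\OO_S^\times$ the group of $S$-units. A solution $(a,b,c)\in K^3$ of
\begin{equation}\label{eqn:Fermat}
x^p+y^p+z^p=0
\end{equation}
is called non-trivial when $abc\neq0$.

\begin{theorem}[{\c{S}eng\"un and Siksek \cite[Theorem 1.1]{SS}}]\label{thm:main}
Assume Conjectures~\ref{conj:Serre} and~\ref{conj:ES} for $K$. Suppose that $T\ne\emptyset$, and that each solution of
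\begin{equation}\label{eqn:sunit}
\lambda+\mu=1,\qquad \lambda,\ \mu\in\OO_S^\times,
\end{equation}
satisfies $\max\{|v_\mP(\lambda)|,|v_\mP(\mu)|\}\le 4v_\mP(2)$ for at least one $\mP\in T$. Then there is a constant $B_K$ such that \eqref{eqn:Fermat} has only trivial solutions in $K$ for every prime $p>B_K$.
\end{theorem}

\subsection{Differences from the earlier proof}
As in \cite{FS} and \cite{SS}, we pass from Frey curves to a fixed elliptic curve with full $2$-torsion, and we control its reduction by comparing images of inertia. We simplify this passage in three ways.
\begin{enumerate}
\item[(i)] In \cite{SS} a mod $p$ eigenform is lifted to characteristic zero by the lemmas of Ash and Stevens \cite{AS}. A second argument bounds $p$ if the lift has an irrational eigenvalue, and a third bounds $p$ if the resulting curve has the wrong point counts modulo $4$. We replace all three by Proposition~\ref{prop:pigeon}, which builds a $\Z$-valued eigenform directly from the traces of the Frey curves.
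\item[(ii)] Absolute irreducibility is obtained in \cite{SS} by passing to the Galois closure of $K$, applying David's results on isogeny characters \cite{David}, and then proving surjectivity. We begin instead with inertia at a prime of $T$, which leaves only one candidate for a stable line, even over $\Fbar$. One use of the reciprocity law over $K$ then leads to Merel's theorem.
\item[(iii)] One valuation formula, Lemma~\ref{lem:j}, gives both the local analysis of the Frey curve and the final $S$-unit argument. No auxiliary prime representing an ideal class has to be chosen or studied. Fake elliptic curves disappear in the step that determines the reduction at $T$, and the duplication formula replaces an appeal to a theorem of Katz \cite{Katz}.
\end{enumerate}
We still need Merel's theorem \cite{Merel} on torsion of prime order, of which Yap \cite{Yap} has recently given a new proof. As in \cite{SS}, we obtain no effective value for $B_K$.

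\subsection{Earlier ideas used here}
The use of the finitely many possible traces of a Frey curve, and of their congruences modulo $4$, goes back to Mazur; see \cite[\S4.3]{Serre87} and \cite[Section 2]{OS}. Serre \cite[\S4.6]{Serre87} applied his conjecture at infinitely many primes to obtain a rational eigenform, and Helm and Voloch \cite{HV} used this idea for adelic points on modular curves. Proposition~\ref{prop:pigeon} combines these ideas with the observation in \cite{SS} that torsion in cohomology affects only finitely many $p$. The combination of class field theory with Merel's theorem follows Momose \cite{Momose}, Kraus \cite{Kraus}, David \cite{David} and \cite[Section 6]{SS}. The computation in Lemma~\ref{lem:j} is the one that ends the proofs in \cite{FS} and \cite{SS}.

\section{Eigenforms over number fields}

We follow the conventions of \cite[Section 2]{SS}. Throughout, ``almost all'' means all but finitely many. Let $K$ have signature $(r,s)$, and let $X$ be the product of $r$ copies of $\C\setminus\mathbb{R}$ and $s$ copies of hyperbolic $3$-space. For a non-zero ideal $\fN$ of the ring of integers $\Z_K$, put
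\[
Y_0(\fN)=\GL_2(K)\backslash\bigl(\GL_2(\mathbb{A}_K^f)/U_0(\fN)\times X\bigr),
\]
where $U_0(\fN)\subseteq\GL_2(\widehat{\Z}_K)$ consists of the matrices that are upper triangular modulo $\fN$. The groups $H^i(Y_0(\fN),\Z)$ are finitely generated. They carry commuting Hecke operators $T_\fq$, for primes $\fq\nmid\fN$, which are compatible with change of coefficients.

Let $0\le i\le 2r+3s$. Write $\TT$ for the ring of endomorphisms of $H^i(Y_0(\fN),\C)$ generated by the $T_\fq$. A \textbf{complex eigenform} of level $\fN$ and degree $i$ is a ring homomorphism $\ff:\TT\to\C$. We call it \textbf{integral} if its values lie in $\Z$. For $p$ unramified in $K$ and coprime to $\fN$, write $\TT_p$ for the ring of endomorphisms of $H^i(Y_0(\fN),\Fbar)$ generated by the $T_\fq$ with $\fq\nmid p\fN$. A \textbf{mod $p$ eigenform} of level $\fN$ and degree $i$ is a ring homomorphism $\TT_p\to\Fbar$. All these eigenforms have weight $2$.

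\begin{proposition}\label{prop:pigeon}
Fix $\fN$ and $i$, and a finite set $W_\fq\subset\Z$ for each $\fq\nmid\fN$. Suppose that for each $p$ in an infinite set $\cP$ of primes we have a mod $p$ eigenform $\theta_p$ of level $\fN$ and degree $i$, such that $\theta_p(T_\fq)$ lies in the reduction of $W_\fq$ modulo $p$ for all $\fq\nmid p\fN$. Then there are an integral eigenform $\ff$ of level $\fN$ and an infinite set $\cP'\subseteq\cP$ such that $\ff(T_\fq)\in W_\fq$ for all $\fq\nmid\fN$, and
\[
\theta_p(T_\fq)=\ff(T_\fq)\bmod p\qquad\text{for all $p\in\cP'$ and all $\fq\nmid p\fN$.}
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be $H^i(Y_0(\fN),\Z)$ modulo torsion. Then $\TT\subseteq\End(\Lambda)$ is a finitely generated $\Z$-module, so finitely many operators $T_{\fq_1},\dots,T_{\fq_n}$ generate it as a ring. For almost all $p$, no $\fq_k$ divides $p$, and $H^i(Y_0(\fN),\Fbar)=\Lambda\otimes\Fbar$ by the universal coefficient theorem. For these $p$, reduction maps $\TT$ to $\TT_p$, and we regard $\theta_p$ as a homomorphism on $\TT$.

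By the pigeonhole principle there are $w_k\in W_{\fq_k}$ and an infinite set $\cP'\subseteq\cP$ of such primes with $\theta_p(T_{\fq_k})=w_k\bmod p$ for $1\le k\le n$ and all $p\in\cP'$. Suppose $F(T_{\fq_1},\dots,T_{\fq_n})=0$, where $F$ is a polynomial over $\Z$. Applying $\theta_p$ shows that $F(w_1,\dots,w_n)$ is divisible by every $p\in\cP'$, so it is zero. Hence $T_{\fq_k}\mapsto w_k$ defines a homomorphism $\ff:\TT\to\Z$. For $p\in\cP'$ we have $\theta_p=\ff\bmod p$, since the two agree on generators. Finally, for any $\fq\nmid\fN$ the integer $\prod_{w\in W_\fq}(\ff(T_\fq)-w)$ is divisible by almost all $p\in\cP'$, so it too is zero.
\end{proof}

\section{Mod $p$ representations}

Write $G_K$ for the absolute Galois group of $K$, and $D_\fq\supseteq I_\fq$ for decomposition and inertia groups at $\fq$. Let $\chi_p$ be the mod $p$ cyclotomic character. The Serre conductor of a mod $p$ representation is the prime-to-$p$ part of its Artin conductor. We need \cite[Conjecture 3.1]{SS} only for representations of determinant $\chi_p$, which are odd and have trivial character.

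\begin{conjecture}\label{conj:Serre}
Let $p$ be unramified in $K$, and let $\rb:G_K\to\GL_2(\Fbar)$ be continuous and irreducible, with determinant $\chi_p$ and Serre conductor $\fN$. If $\rb$ is finite flat at every prime above $p$, then some mod $p$ eigenform $\theta$ of level $\fN$ satisfies $\theta(T_\fq)=\Tr\rb(\Frob_\fq)$ for all $\fq\nmid p\fN$.
\end{conjecture}

By the theorems of Chebotarev and Brauer--Nesbitt, a continuous semisimple representation of $G_K$ over $\Fbar$, of given dimension less than $p$, is determined by its traces at almost all Frobenius elements. We refer to this as \emph{comparing traces}.

We also use the following classical facts. Let $E/K$ be an elliptic curve with invariant $j$, let $p\ge5$, and let $\rb=\rb_{E,p}$ be the representation on $E[p]$. Its determinant is $\chi_p$.
\begin{enumerate}
\item[(E1)] Let $\fq\nmid p$ and $v_\fq(j)\ge0$, so that the reduction is potentially good. Then $\#\rb(I_\fq)$ divides $24$, and equals $1$ exactly when the reduction is good \cite[\S5.6]{Serre72}, \cite[\S2]{ST}.
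\item[(E2)] Let $\fq\nmid p$ and $v_\fq(j)<0$. The Tate parametrization gives a basis of $E[p]$ in which
\[
\rb|_{D_\fq}=\varepsilon\otimes\begin{pmatrix}\chi_p&*\\0&1\end{pmatrix},\qquad \varepsilon^2=1,
\]
and $*$ vanishes on $I_\fq$ exactly when $p\mid v_\fq(j)$ \cite[\S\S V.5--V.6]{Sil}.
\item[(E3)] Let $E$ be semistable at a prime $\fp\mid p$ that is unramified over $\Q$. If $I_\fp$ stabilizes an $\F_p$-line in $E[p]$, then it acts on the line and the quotient by $1$ and $\chi_p$, in some order \cite[\S\S1.11--1.12]{Serre72}.
\item[(E4)] Let $E$ be semistable at $\fq$, with minimal discriminant of valuation divisible by $p$. Then $\rb$ is unramified at $\fq$ if $\fq\nmid p$, and finite flat at $\fq$ if $\fq\mid p$ \cite[\S\S2.9, 4.1]{Serre87}.
\item[(E5)] The Serre conductor of $\rb$ divides the conductor of $E$, whose exponent at $\fq$ is at most $2+3v_\fq(3)+6v_\fq(2)$ \cite[Theorem IV.10.4]{Sil}.
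\end{enumerate}
For $\fq\nmid p$, it follows from (E1) and (E2) that $\#\rb(I_\fq)$ divides $24p$, and that
\begin{equation}\label{eqn:inertia}
p\mid\#\rb(I_\fq)\quad\Longleftrightarrow\quad v_\fq(j)<0\ \text{ and }\ p\nmid v_\fq(j).
\end{equation}

\section{Abelian varieties attached to integral eigenforms}\label{sec:AV}

A \textbf{fake elliptic curve} is an abelian surface $A/K$ for which $\End_K(A)\otimes\Q$ is an indefinite quaternion division algebra over $\Q$. We use two standard properties of such a surface; see \cite[\S\S2--3]{Jordan} and \cite{Ohta}. First, it has potentially good reduction at every prime. Second, at a prime $\fq$ of good reduction its Frobenius has characteristic polynomial
\begin{equation}\label{eqn:charpoly}
(X^2-a_\fq X+\Nq)^d,\qquad a_\fq\in\Z,\quad |a_\fq|\le2\sqrt{\Nq},
\end{equation}
where $d=\dim A$. Elliptic curves also satisfy \eqref{eqn:charpoly}, with $d=1$.

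Call a complex eigenform $\ff$ \textbf{Eisenstein} if there are algebraic Hecke characters $\phi_1$, $\phi_2$ of $K$ with $\ff(T_\fq)=\phi_1(\fq)+\phi_2(\fq)$ for almost all $\fq$. This includes the eigenforms with $\ff(T_\fq)=1+\Nq$, which are called trivial in \cite{SS}.

\begin{conjecture}\label{conj:ES}
Let $\ff$ be an integral eigenform over $K$ that is not Eisenstein. Then there is an elliptic curve or fake elliptic curve $A/K$ such that
\[
\#A(\F_\fq)=(\Nq+1-\ff(T_\fq))^{\dim A}\qquad\text{for almost all $\fq$.}
\]
\end{conjecture}

This is \cite[Conjecture 4.1]{SS}, without its assertion about conductors, applied to a newform that has the same eigenvalues as $\ff$ at almost all primes.\footnote{The same passage to a newform is made in \cite[Section 7]{SS}. The newform is not Eisenstein, so it is non-trivial, and indeed cuspidal \cite{Harder}. It is integral because, by strong multiplicity one, it equals each of its Galois conjugates.}

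\section{The Frey curve and its mod $p$ representation}

An elliptic curve $Y^2=(X-e_1)(X-e_2)(X-e_3)$ with $e_1,e_2,e_3\in K$ has invariant
\begin{equation}\label{eqn:j}
j=2^8\,\frac{(1-\lambda\mu)^3}{(\lambda\mu)^2},\qquad\text{where}\quad\lambda=\frac{e_3-e_1}{e_2-e_1},\quad\mu=1-\lambda.
\end{equation}

\begin{lemma}\label{lem:j}
For a prime $\fq$, put $m_\fq=\max\{|v_\fq(\lambda)|,|v_\fq(\mu)|\}$. Then
\[
v_\fq(j)\ge8v_\fq(2)-2m_\fq,\qquad\text{with equality if $m_\fq>0$.}
\]
\end{lemma}

\begin{proof}
This is clear if $m_\fq=0$. If $m=m_\fq>0$, then $\lambda+\mu=1$ shows that $(v_\fq(\lambda),v_\fq(\mu))$ is $(m,0)$, $(0,m)$ or $(-m,-m)$. In each case the fraction in \eqref{eqn:j} has valuation $-2m$.
\end{proof}

Fix one integral ideal in each ideal class of $K$, and let $N$ be twice the product of their norms. Given a non-trivial solution $(a,b,c)$ of \eqref{eqn:Fermat}, scale it so that $a$, $b$, $c$ generate one of these ideals. Its Frey curve is
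\[
E\;:\;Y^2=X(X-a^p)(X+b^p),
\]
and we put $\rb=\rb_{E,p}$. From now on we suppose that $p>4[K:\Q]$, that $p\nmid N$, and that $p$ is unramified in $K$. For each prime $\fq$ define the finite set
\[
W_\fq=\{\,w\in\Z\;:\;|w|\le\Nq+1,\ \text{and $4\mid\Nq+1-w$ if $\fq\notin S$}\,\}.
\]

\begin{lemma}\label{lem:Frey}
The representation $\rb$ has the following properties.
\begin{enumerate}
\item[(i)] If $\mP\in T$, then $p\mid\#\rb(I_\mP)$. If $\fq\nmid2p$, then $p\nmid\#\rb(I_\fq)$.
\item[(ii)] At the primes above $p$, the curve $E$ is semistable and $\rb$ is finite flat. The Serre conductor $\fN$ of $\rb$ lies in a finite set depending only on $K$.
\item[(iii)] If $\fq\nmid p\fN$, then $\Tr\rb(\Frob_\fq)$ lies in the reduction of $W_\fq$ modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In \eqref{eqn:j} we may take $\lambda=-(a/c)^p$ and $\mu=-(b/c)^p$, so every $m_\fq$ is a multiple of $p$. If $\fq\nmid2$, then by Lemma~\ref{lem:j} the integer $v_\fq(j)$ is non-negative or divisible by $p$. If $\mP\in T$, then $m_\mP\neq0$, because two non-zero elements of $\F_2$ cannot have sum $1$. As $p>4v_\mP(2)$, the integer $v_\mP(j)=8v_\mP(2)-2m_\mP$ is negative and prime to $p$. Now apply \eqref{eqn:inertia}.

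(ii) The given model has $c_4=16(c^{2p}-a^pb^p)$ and $\Delta=16(abc)^{2p}$. A prime $\fq\nmid N$ divides at most one of $a$, $b$, $c$, and so at most one of $c_4$, $\Delta$. The model is therefore minimal and semistable at $\fq$, and (E4) applies. Thus $\rb$ is finite flat above $p$, and $\fN$ is supported on the primes dividing $N$. Its exponents are bounded by (E5).

(iii) Here $\rb$ is unramified at $\fq$. If $v_\fq(j)<0$, the trace is $\pm(\Nq+1)$ by (E2), and both integers lie in $W_\fq$. Otherwise $E$ has good reduction by (E1), and the trace is $\Nq+1-\#E(\F_\fq)$. This lies in $W_\fq$ by Hasse's bound, and because $E[2]$ injects into $E(\F_\fq)$ when $\fq\notin S$.
\end{proof}

\section{Irreducibility of $\rb$}

Merel's theorem \cite{Merel} states that if an elliptic curve over a number field has a rational point of prime order $p$, then $p$ is bounded in terms of the degree of the field.

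\begin{proposition}\label{prop:irred}
If $p$ exceeds a constant depending only on $K$, then the representation $\rb$ of the Frey curve is absolutely irreducible.
\end{proposition}

\begin{proof}
Let $h$ be the class number of $K$. Fix $\mP\in T$ and a generator $\alpha$ of $\mP^h$.

Suppose that $G_K$ stabilizes a line in $E[p]\otimes\Fbar$. By Lemma~\ref{lem:Frey}(i) and \eqref{eqn:inertia}, we may use the basis of (E2) at $\mP$, and $\rb(I_\mP)$ contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This matrix has only one eigenline. Hence the subgroup $C\subset E[p]$ generated by the first basis vector is stable under $G_K$. Let $\psi:G_K\to\F_p^\times$ give the action on $E[p]/C$, and put $\eta=\psi^{24}$. Then:
\begin{itemize}
\item $\eta$ is trivial on $D_\mP$, by (E2), and on all complex conjugations;
\item $\eta$ is unramified at each $\fq\nmid p$, since $\#\psi(I_\fq)$ divides both $24p$ and $p-1$;
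\item for $\fp\mid p$, the restriction of $\eta$ to $I_\fp$ is $1$ or $\chi_p^{24}$, by (E3).
\end{itemize}

Let $\Sigma$ be the set of primes at which $\eta$ ramifies; they all divide $p$. The reciprocity law gives $\prod_v\eta(\rec_v(\alpha))=1$, where $\rec_v$ is the local Artin map at the place $v$. Since $\alpha$ is a unit away from $\mP$, only the places in $\Sigma$ contribute. For a unit $u$ at $\fp\mid p$, the element $\rec_\fp(u)$ comes from inertia, and $\chi_p(\rec_\fp(u))=\Norm_{K_\fp/\Q_p}(u)^{-1}\bmod p$. Therefore
\[
\prod_{\fp\in\Sigma}\Norm_{K_\fp/\Q_p}(\alpha)^{24}\equiv1\pmod p.
\]
Choose an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$. The left side is then $\beta_J=\prod_{\tau\in J}\tau(\alpha)^{24}$, where $J$ is the set of embeddings $K\hookrightarrow\overline{\Q}$ that induce a prime in $\Sigma$. If $J\neq\emptyset$, then $\beta_J\ne1$, because each $\tau(\alpha)$ is an algebraic integer and not a unit. In that case $p$ divides the non-zero integer $\Norm_{\Q(\beta_J)/\Q}(\beta_J-1)$. There are only finitely many sets $J$, so $\Sigma=\emptyset$ once $p$ is large.

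Now $\eta$ is unramified at all places, so $\eta^h=1$. Thus $\psi$ becomes trivial over an extension of $K$ of degree at most $24h$. Over that extension the elliptic curve $E/C$ has a rational point of order $p$, namely any generator of $E[p]/C$. Merel's theorem bounds $p$.
\end{proof}

\section{Applying the two conjectures}

\begin{proposition}\label{prop:curve}
Assume Conjectures~\ref{conj:Serre} and~\ref{conj:ES}, and let $T\neq\emptyset$. Suppose that \eqref{eqn:Fermat} has non-trivial solutions in $K$ for infinitely many primes $p$. Then there is an elliptic curve over $K$ with full $2$-torsion that has potentially good reduction at every prime outside $S$, and at no prime in $T$.
\end{proposition}

\begin{proof}
Choose a non-trivial solution for each $p$ in an infinite set $\cP$ of large primes, and let $\rb_p$ be the mod $p$ representation of its Frey curve. By Lemma~\ref{lem:Frey}(ii) and Proposition~\ref{prop:irred}, Conjecture~\ref{conj:Serre} attaches a mod $p$ eigenform to each $\rb_p$. Only finitely many levels and degrees occur, so after shrinking $\cP$ we may suppose that the level $\fN$ and the degree are fixed. By Lemma~\ref{lem:Frey}(iii), Proposition~\ref{prop:pigeon} applies. Replacing $\cP$ by an infinite subset, we obtain an integral eigenform $\ff$ with $\ff(T_\fq)\in W_\fq$ for all $\fq\nmid\fN$, and
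\begin{equation}\label{eqn:traces}
\Tr\rb_p(\Frob_\fq)=\ff(T_\fq)\bmod p\qquad(p\in\cP,\ \fq\nmid p\fN).
\end{equation}

Modulo a prime above $p$, an algebraic Hecke character becomes a ray class character, hence a character of $G_K$. If $\ff$ were Eisenstein, comparing traces would thus contradict the absolute irreducibility of $\rb_p$. So Conjecture~\ref{conj:ES} gives an abelian variety $A$ of dimension $d=1$ or $2$. In the notation of \eqref{eqn:charpoly}, for almost all $\fq$ the non-negative integers $\Nq+1-a_\fq$ and $\Nq+1-\ff(T_\fq)$ have the same $d$-th power, so $a_\fq=\ff(T_\fq)$. Comparing traces, we find from \eqref{eqn:traces} that
\begin{equation}\label{eqn:ss}
(A[p]\otimes\Fbar)^{\mathrm{ss}}\cong(\rb_p\otimes\Fbar)^{\oplus d}\qquad(p\in\cP).
\end{equation}

Let $\mP\in T$. If $A$ had good reduction over an extension of $K_\mP$ of degree $n$, then $I_\mP$ would act on $A[p]$ through a group of order at most $n$, for every odd $p$. By \eqref{eqn:ss} and Lemma~\ref{lem:Frey}(i), this order is divisible by $p$ for every $p\in\cP$. Hence $A$ does not have potentially good reduction at $\mP$. As $T\ne\emptyset$, it follows that $A$ is not a fake elliptic curve. So $d=1$, and since $\rb_p$ is absolutely irreducible, \eqref{eqn:ss} says that $\rb_{A,p}\cong\rb_p$ over $\Fbar$.

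Let $\fq\notin S$. If $v_\fq(j(A))<0$, then \eqref{eqn:inertia} gives $p\mid\#\rb_{A,p}(I_\fq)$ for all large $p\in\cP$, contrary to Lemma~\ref{lem:Frey}(i). So $A$ has potentially good reduction at $\fq$.

Finally, $\#A(\F_\fq)=\Nq+1-\ff(T_\fq)$ is divisible by $4$ for almost all $\fq$, by the definition of $W_\fq$. By Lemma~\ref{lem:2tors} below, $A$ is isogenous to a curve with full $2$-torsion. Isogenous curves have potentially good reduction at the same primes, so this curve is as required.
\end{proof}

\subsection{Full $2$-torsion}
The remaining lemma is a special case of \cite[Theorem 2]{Katz}. We prove it directly, with the classical formulae of descent by $2$-isogeny.

\begin{lemma}\label{lem:2tors}
Let $A/K$ be an elliptic curve with $4\mid\#A(\F_\fq)$ for almost all $\fq$. Then $A$ is isogenous over $K$ to a curve with full $2$-torsion.
\end{lemma}

\begin{proof}
Write $A:Y^2=g(X)$ with $g$ a monic cubic. Then $g$ has a root modulo almost all $\fq$. By Chebotarev's theorem its Galois group contains no $3$-cycle, so $g$ has a root in $K$. We may therefore write $A$, and a $2$-isogenous curve $A'$, as
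\[
A:Y^2=X(X^2+uX+w),\qquad A':Y^2=X(X^2-2uX+u^2-4w).
\]
The quadratic factors have discriminants $u^2-4w$ and $16w$. It suffices to show that $u^2-4w$ or $w$ is a square in $K$.

Suppose that neither is. A group is not the union of two proper subgroups, so some element of $G_K$ moves both $\sqrt{u^2-4w}$ and $\sqrt w$. By Chebotarev's theorem, $u^2-4w$ and $w$ are both non-squares modulo infinitely many $\fq$. For such a $\fq$ of large norm, $(0,0)$ is the only point of order $2$ in $A(\F_\fq)$. Since $4\mid\#A(\F_\fq)$, it is the double of some $(x,y)\in A(\F_\fq)$. The duplication formula gives $(x^2-w)^2/4y^2=0$. Thus $w$ is a square modulo $\fq$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

If no constant $B_K$ exists, then Proposition~\ref{prop:curve} gives an elliptic curve with full $2$-torsion whose invariant $j$ satisfies $v_\fq(j)\ge0$ for all $\fq\notin S$ and $v_\mP(j)<0$ for all $\mP\in T$. Attach $\lambda$ and $\mu$ to this curve as in \eqref{eqn:j}, and apply Lemma~\ref{lem:j}. For $\fq\notin S$ we must have $m_\fq=0$, since otherwise $v_\fq(j)=-2m_\fq<0$. So $(\lambda,\mu)$ is a solution of \eqref{eqn:sunit}. For every $\mP\in T$ we have $8v_\mP(2)-2m_\mP\le v_\mP(j)<0$, that is,
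\[
\max\{|v_\mP(\lambda)|,|v_\mP(\mu)|\}>4v_\mP(2).
\]
This contradicts the hypothesis of the theorem. \qed

\end{document}
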